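# Temperature-Shift Correspondence of Heisenberg Ferro- and Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We make the correspondence between spin-$S$ Heisenberg antiferromagnets (AFMs) and ferromagnets (FMs) quantitative throughout the classical region $T\gg JS$ of their phase diagram. There are two main results. (i) The quantum model is exactly a classical model of spins of length $S+\frac12$, whose Hamiltonian is an explicit bilinear form plus a small quasi-local remainder. (ii) On any bipartite lattice, the AFM at temperature $T+J/12$ and the FM at temperature $T-J/12$ have the same bilinear form. For $T\lesssim JS^2$ the error in $\ln Z$ per site is $O((JS/T)^4)$, uniformly in the volume, and the exponent is optimal. The correspondence extends to the wavevector-dependent susceptibility in a nonzero ordering field and, under a standard mixing condition, to the zero-field correlation length.

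## I. Introduction

We study the spin-$S$ Heisenberg model

$$H=\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j,\qquad |J_{ij}|\le J, \tag{1}$$

on a graph with $N$ sites and coordination number at most $z$. The main examples are the square-lattice AFM ($J_{ij}=J$) and FM ($J_{ij}=-J$).

Two energy scales organize the problem: the spin-wave bandwidth, of order $JS$, and the stiffness, of order $JS^2$. Sokol, Elstner and Singh [1], following Ref. [2], proposed that for $T\gg JS$ the AFM and the FM behave nearly identically near their ordering wavevectors. Their evidence came from series expansions. We determine the leading difference between the two magnets and show that a change of temperature removes it.

Lieb's inequalities [3] place $Z$ between the classical partition functions for spin lengths $S$ and $S+1$. This leaves an uncertainty of order $JS/T$ in $\ln Z/N$. Related coherent-state estimates transfer certain phase transitions to large spin [4]. Formal quantum corrections have been obtained from Wigner–Kirkwood and cumulant expansions [5,6], from a self-consistent harmonic approximation [7], from spin-wave theory [8,9], and diagrammatically [10].

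The closest work is that of El Mendili and Zhitomirsky [11]. They show, order by order in the high-temperature series, that corrections to the classical free energy come in powers of $1/S(S+1)$. They pose the derivation of the leading correction to the effective classical Hamiltonian as an open problem. We obtain it in closed form, with a remainder bound that does not depend on convergence of that series.

Set $s=S+\frac12$, $\kappa_{ij}=J_{ij}/T$ and $\kappa=J/T$. With local fields $b_i$ measured in units of $T$, let

$$Z=(2s)^{-N}\,{\rm Tr}\exp\Big(-H/T+\sum_i b_i\cdot\mathbf S_i\Big).$$

Our small parameter is any number $\epsilon$ such that

$$s\kappa\le\epsilon,\qquad \kappa\le\epsilon^2,\qquad |b_i|<\epsilon. \tag{2}$$

An *interaction* $W$ is a family of functions $W_X$, indexed by connected sets $X$ and depending only on the classical spins and the fields in $X$. Its norm is

$$\|W\|=\max_i\sum_{X\ni i}e^{|X|}\sup|W_X| .$$

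Unless indicated otherwise, the constants $C,c,\epsilon_0>0$ depend only on $z$.

**Theorem 1.** *For every $S$ and $\epsilon\le\epsilon_0$,*

$$Z=\int\prod_i dn_i\,\exp\Big(\mathcal A+\sum_XW_X\Big),\qquad \|W\|\le C\epsilon^4, \tag{3}$$

*where $dn$ is the normalized measure on unit vectors and*

$$\mathcal A=-s^2\sum_{\langle ij\rangle}\Big(\kappa_{ij}+\frac{\kappa_{ij}^2}{12}\Big)n_i\cdot n_j+s\sum_ib_i\cdot n_i-\frac1{24}\sum_ih_i\cdot h_i,\qquad h_i=b_i-s\sum_j\kappa_{ij}n_j . \tag{4}$$

*The $W_X$ are real for real fields. They are analytic, with the same bound, for complex fields obeying (2) and $s|{\rm Im}\,b_i|<1$.*

On the square lattice in zero field, (4) is, up to a constant, a classical model with first-, second- and third-neighbor exchanges

$$J_1=\pm J+\frac{J^2}{12T},\qquad J_2=\frac{J^2}{6T},\qquad J_3=\frac{J^2}{12T}. \tag{5}$$

The upper sign refers to the AFM.

**Theorem 2.** *Let the graph be bipartite, with sublattice signs $\tau_i=\pm1$. For $\epsilon\le\epsilon_0$ and real fields,*

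$$\Big|\ln Z_{\rm AFM}\big(T+\tfrac J{12};\,\tau_ib_i\big)-\ln Z_{\rm FM}\big(T-\tfrac J{12};\,b_i\big)\Big|\le CN\epsilon^4 . \tag{6}$$

The shift is independent of spin, lattice and dimension. Neither theorem assumes short-range correlations, so both hold at and below a transition temperature that lies in the classical region. Table I lists the regimes.

| Regime | $\epsilon$ | Error per site in (3) and (6) |
|---|---|---|
| Curie–Weiss, $T\gg Js^2$ | $(J/T)^{1/2}$ | $O((J/T)^2)$ |
| Classical crossover, $T\sim Js^2$ | $\sim1/S$ | $O(S^{-4})$ |
| Classical, $Js\ll T\ll Js^2$ | $Js/T$ | $O((Js/T)^4)$ |
| Renormalized classical, $T\ll Js$ | large | not covered |

*Table I. Accuracy of the correspondence in the regimes of Ref. [1].*

## II. Curie–Weiss Regime

The number $1/12$ is already visible in the high-temperature series. With normalized traces,

$${\rm tr}\,S^aS^b=\tfrac13S(S+1)\delta^{ab},\qquad {\rm tr}\,S^aS^bS^c=\tfrac{\rm i}6S(S+1)\varepsilon^{abc}.$$

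On a bipartite graph in zero field, only single bonds contribute through third order. Hence

$$\ln Z=\frac{S^2(S+1)^2}{6}\sum_{\langle ij\rangle}\Big(\kappa_{ij}+\frac{\kappa_{ij}^2}{12}\Big)^2+O(\kappa^4).$$

The AFM and FM series therefore agree through third order precisely when their temperatures differ by $J/6$. We now show that the same shift works far below the Curie–Weiss regime.

## III. Classical and Classical Crossover Regimes

We decouple the spins by a Hubbard–Stratonovich field and separate its static part, as in the effective-potential method [12]. Kirillov's character formula [13] converts the static part into classical spins. A gauge transformation shows that the nonstatic part is a small perturbation even when $Js^2/T$ is large.

### A. One spin in a time-dependent field

Identify $v\in\mathbb C^3$ with the matrix $v\cdot\sigma/2$, so that $[v,v']={\rm i}\,v\times v'$. For $A:[0,1]\to\mathbb C^3$, put $\|A\|=\int|A|\,dt$ and

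$$U[A]=\mathcal Te^{\int A\,dt},\qquad G[A]=(2s)^{-1}{\rm Tr}\,\mathcal Te^{\int A\cdot\mathbf S\,dt}.$$

Thus $G$ is the normalized spin-$S$ character of $U$. For a constant field,

$$G[\phi]=\eta(\phi)I(\phi),\qquad I(\phi)=\int dn\,e^{sn\cdot\phi},\qquad \eta(\phi)=\frac{x}{\sinh x},\quad x^2=\frac{\phi\cdot\phi}4 . \tag{7}$$

Write $A=\phi+f$ with $\int f=0$. Let $F$ be the periodic, zero-mean solution of

$$\dot F-[\phi,F]=f .$$

On an eigenspace of ${\rm ad}\,\phi$ with eigenvalue $\omega$, it is the periodic convolution of $f$ with

$$g_\omega(t)=\frac{e^{\omega t}}{1-e^\omega}+\frac1\omega,\qquad g_0(t)=\tfrac12-t\qquad(0<t<1).$$

For real $\omega$, the kernel is monotone with total variation 1 and mean zero. So $|g_\omega|\le1$, and the explicit formula gives $\int|\omega g_\omega|\le2$. The kernel is also analytic in $\omega$ for $|\omega|<2\pi$. Consequently, for all real $\phi$ and for complex $|\phi|\le1$,

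$$\sup|F|+\|[\phi,F]\|+\|\dot F\|\le C\|f\| . \tag{8}$$

A gauge transformation gives

$$U[\phi+f]=e^{F(0)}U[\phi+r]e^{-F(0)},\qquad \phi+r=e^{-F}(\phi+f)e^F-e^{-F}\partial_te^F .$$

The terms of $r$ linear in $f$ cancel. In the others, $\phi$ appears only through $[\phi,F]$. Expanding and using (8), we find for $\|f\|\le1$

$$r=\tfrac12[f,F]+O(f^3),\qquad \|r\|\le C\|f\|^2 . \tag{9}$$

**Lemma 1.** *If $s|{\rm Im}\,\phi|\le1$, then $|G[\phi+f]|\le C|I(\phi)|\,e^{Cs\|f\|^2}$ for every complex zero-mean $f$.*

*Proof.* Write $\phi=\phi_0+{\rm i}y$. The Dyson series and Hölder's inequality for traces give

$$|G[\phi_0+B]|\le G[\phi_0]\,e^{2s\|B\|}$$

for any $B$. If $\|f\|\ge1$, take $B={\rm i}y+f$. Otherwise apply the gauge transformation built from $\phi_0$, take $B=r+{\rm i}e^{-F}ye^F$, and use (9). Finally, $G[\phi_0]\le I(\phi_0)\le|I(\phi)|/\cos1$. ∎

Let $f^\star(t)=f(1-t)$ and $w=|\phi|+\|f\|+s\|f\|^2$.

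**Lemma 2.** *For $s|{\rm Im}\,\phi|\le1$,*

$$G[\phi+f]=\int dn\,e^{sn\cdot\phi}\,(1+R_1+R_2+R_3+R_4),\qquad |R_k|\le Cw^ke^{Cs\|f\|^2}. \tag{10}$$

*For $k\le3$, $R_k$ is a polynomial in $(n,\phi,f)$ with $R_k(f^\star)=(-1)^kR_k(f)$. The remainder $R_4$ is independent of $n$, analytic in $\phi$, and entire of exponential type in $f$. For real arguments, $R_k(f^\star)=\overline{R_k(f)}$ for all $k$.*

*Proof.* For $|\phi|+\|f\|\le c$, define the analytic function

$$\Omega(\phi,f)=\log U[\phi+r]=e^{-F(0)}\log U[\phi+f]\,e^{F(0)} .$$

By (9), $|\Omega-\phi|\le C\|f\|^2$. Since $G$ is a character, $G[\phi+f]=\eta(\Omega)I(\Omega)$.

The substitution $(\phi,f)\to(-\phi,-f^\star)$ inverts $U[\phi+f]$ and sends $F$ to $F^\star$. Hence $\Omega(-\phi,-f^\star)=-\Omega(\phi,f)$. For real arguments, $f\to f^\star$ sends $U$ to $U^\dagger$ and $F$ to $-(F^\star)^\dagger$. Hence $\Omega(\phi,f^\star)=\overline{\Omega(\phi,f)}$.

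For arbitrary $\phi$ and $f$, consider

$$\mathcal R(u)=\eta\big(\Omega(u\phi,uf)\big)\exp\Big\{\frac su\,n\cdot\big[\Omega(u\phi,uf)-u\phi\big]\Big\}=1+\sum_{k\ge1}u^k\mathcal R_k .$$

This function is analytic and bounded by $C$ for $|u|\le c/w$, and $\mathcal R(-u;f^\star)=\mathcal R(u;f)$. Take $R_k=\mathcal R_k$ for $k\le3$. Cauchy's estimate gives $|R_k|\le Cw^k$. Define

$$R_4=\frac1{I(\phi)}\Big(G[\phi+f]-\int dn\,e^{sn\cdot\phi}(1+R_1+R_2+R_3)\Big).$$

If $w\le c/2$, then $G[\phi+f]=\int dn\,e^{sn\cdot\phi}\mathcal R(1)$, and Taylor's theorem gives $|R_4|\le Cw^4$. If $w>c/2$, Lemma 1 gives $|R_4|\le C(e^{Cs\|f\|^2}+w^3)$. Both cases imply (10). The symmetries follow from those of $\Omega$ and $G$. ∎

### B. Averaging over the auxiliary field

Put $\lambda=z\kappa$, $\Gamma_{ii}=\lambda$, and $\Gamma_{ij}=-\kappa_{ij}$ for $i\ne j$. Then $0\le\Gamma\le2\lambda$ as a matrix.

Divide $[0,1]$ into $P$ equal slices. On each slice take independent, real, centered Gaussian fields with covariance $P\,\Gamma_{ij}\delta^{ab}$. Split the field at site $i$ into its time average $\psi_i$ and the remainder $f_i$. These parts are independent, and $\psi$ has covariance $\Gamma$. Denoting the Gaussian average by $E$, the Trotter formula gives

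$$Z=e^{-N\lambda S(S+1)/2}\lim_{P\to\infty}E\prod_iG[b_i+\psi_i+f_i].$$

Insert (10) and absorb the factor $e^{s\sum n_i\cdot\psi_i}$ by shifting $\psi\to\psi+s\Gamma n$. Since $s^2-S(S+1)=\frac14$, we obtain

$$Z=e^{N\lambda/8}\lim_{P\to\infty}\int\prod_idn_i\;e^{\mathcal A_0}\;E\prod_i\Big(1+\sum_{k=1}^4R_{k,i}\Big), \tag{11}$$

where

$$\mathcal A_0=-s^2\sum_{\langle ij\rangle}\kappa_{ij}n_i\cdot n_j+s\sum_ib_i\cdot n_i .$$

Here $R_{k,i}$ is evaluated at $n_i$, $f_i$ and $\phi_i=\bar\phi_i+\psi_i$, with $\bar\phi_i=h_i+s\lambda n_i$.

A typical $\|f_i\|$ diverges as $P\to\infty$. The next lemma avoids this difficulty by using only derivatives at $f=0$.

**Lemma 3.** *There is $L=L(z)$ with the following property. Let $\Phi_i(\psi_i,f_i)$ be entire of exponential type in $f_i$, and suppose that*

$$|\Phi_i|\le a_i\exp\big[(|\psi_i|^2+\|f_i\|^2)/L\lambda\big]$$

*for real $\psi_i$ and complex $f_i$. Then $|E\prod_{i\in Y}\Phi_i|\le\prod_{i\in Y}Ca_i$, uniformly in $P$.*

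*Proof.* Let $e_t$ be $P$ times the indicator of the slice containing $t$, minus 1. Then $\|e_t\|\le2$. Wick's theorem expresses the $f$-average as

$$\exp\Big(\frac12\sum_{i,j,a}\Gamma_{ij}\int dt\,\partial_{i,a,t}\,\partial_{j,a,t}\Big)\prod_{i\in Y}\Phi_i\,\Big|_{f=0},$$

where $\partial_{i,a,t}$ differentiates $f_i^a$ in the direction $e_t$.

Apply Cauchy's estimate in $m$ variables, each with radius $(L\lambda/8m)^{1/2}$. It bounds any $m$ derivatives of $\Phi_i$ by

$$a_i\,e^{|\psi_i|^2/L\lambda}\,(8em/L\lambda)^{m/2}.$$

Expand the exponential, with $k_{ij}$ contractions for the ordered pair $(i,j)$. Site $i$ then carries $m_i=\sum_j(k_{ij}+k_{ji})$ derivatives. This sum has at most $2z+2$ terms, so

$$m_i^{m_i}\le[e(2z+2)]^{m_i}\prod_jk_{ij}!\,k_{ji}!\,.$$

These factorials cancel those from the exponential. Each ordered pair is left with a geometric series of ratio at most $12e^2(2z+2)/L$, which is below $\frac12$ for large $L$. There are at most $(z+1)|Y|$ pairs.

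Finally, $\Gamma\le2\lambda$ gives $E\exp(\sum_{i\in Y}|\psi_i|^2/L\lambda)\le(1-4/L)^{-3|Y|/2}$. ∎

By (2), $|\bar\phi_i|$, $\sqrt\lambda$ and $s\lambda$ are all at most $C\epsilon$. Therefore

$$w_i\le C\epsilon\,\big[1+(|\psi_i|^2+\|f_i\|^2)/\lambda\big].$$

For small $\epsilon_0$ we also have $Cs\le1/(2L\lambda)$. Thus $R_{k,i}$ satisfies the hypothesis of Lemma 3 with $a_i=C\epsilon^k$.

### C. Effective classical Hamiltonian

Replace $R_k$ by $u^kR_k$ in (11). The Gaussian fields on disjoint, nonadjacent sets are independent. The average is therefore a gas of mutually nonadjacent connected sets $Y$, with weights

$$\zeta(Y)=E\prod_{i\in Y}\sum_{k=1}^4u^kR_{k,i},\qquad |\zeta(Y)|\le(Cc)^{|Y|}\quad\text{for }|u|\le c/\epsilon . \tag{12}$$

The weights are polynomial in $u$ and in the explicit $n_i$, and analytic in the $\bar\phi_i$, with bounds independent of $P$. By Montel's theorem they converge along a subsequence $P\to\infty$. We work with these limits.

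The Gaussian measure is invariant under reversing time at all sites. By Lemma 2, the weights are therefore real for real $u$ and real fields, and their coefficients of $u$ and $u^3$ vanish.

We use the Kotecký–Preiss theorem [14] in the following form. If (12) holds with $c$ small enough, the logarithm of the gas partition function is $\sum_YV_Y$, summed over connected sets. Each $V_Y$ is a convergent real power series, without constant term, in the weights of subsets of $Y$, and

$$\sum_{Y\ni i}e^{(z+1)|Y|}\sup|V_Y|\le1 .$$

It follows that $V_Y=u^2V_Y^{(2)}+O(u^4)$. Cauchy's estimate on $|u|=c/\epsilon$ gives

$$|V_Y(1)-V_Y^{(2)}|\le C\epsilon^4\sup|V_Y| .$$

Assign this difference to the set $X$ consisting of $Y$ and its neighbors. Since $|X|\le(z+1)|Y|$, this defines an interaction $W$ with $\|W\|\le C\epsilon^4$ and the stated reality and analyticity.

It remains to calculate

$$\sum_YV_Y^{(2)}=\sum_iE\,R_{2,i}+\sum_{\langle ij\rangle}E\,R_{1,i}R_{1,j}. \tag{13}$$

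Expand $\Omega=\phi+\Omega_2+\Omega_3+\cdots$ by total degree in $(\phi,f)$. Then

$$R_1=s\,n\cdot\Omega_2,\qquad R_2=s\,n\cdot\Omega_3+\tfrac12(s\,n\cdot\Omega_2)^2-\tfrac1{24}\phi\cdot\phi .$$

Expand also $F=F_0+F_1+\cdots$ in powers of $\phi$, so that $F_0=g_0*f$ and $\dot F_1=[\phi,F_0]$. By (9),

$$\Omega_2=\frac{\rm i}2\iint g_0(t-t')\,f(t)\times f(t')\,dt\,dt' .$$

The kernel $g_0$ is odd and has mean zero, and $\int g_0^2=\frac1{12}$. As $P\to\infty$, the two nonzero Wick pairings give

$$E\,\Omega_{2,i}^a\Omega_{2,j}^b=-\tfrac1{12}\Gamma_{ij}^2\,\delta^{ab}. \tag{14}$$

The term $\Omega_3$ has three parts. The part cubic in $f$ averages to zero. The second-order Magnus term, linear in $\phi$ and in $[f,F_0]$, averages to zero by isotropy. The remaining part is

$$\tfrac12\int[f,F_1]=\tfrac12\int[F_0,[F_0,\phi]]=\tfrac12\int\big\{(F_0\cdot F_0)\phi-(F_0\cdot\phi)F_0\big\}.$$

Since $E\,F_0^aF_0^b\to\lambda\delta^{ab}/12$, its $f$-average is $\lambda\phi/12$. Combining this with (14),

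$$E\,R_{1,i}R_{1,j}=-\frac{s^2\kappa_{ij}^2}{12}\,n_i\cdot n_j ,$$

$$E\,R_{2,i}=\frac{s\lambda}{12}\,n_i\cdot\bar\phi_i-\frac{s^2\lambda^2}{24}-\frac{\bar\phi_i\cdot\bar\phi_i+3\lambda}{24}=-\frac{h_i\cdot h_i}{24}-\frac\lambda8 .$$

The last term cancels the prefactor in (11), so the auxiliary parameter $\lambda$ drops out. What remains is (4). This proves Theorem 1. ∎

The argument extends to every order. Keeping $2p-1$ Taylor coefficients in Lemma 2 gives a finite-range polynomial action with remainder $C_p\epsilon^{2p}$.

### D. Temperature shift

At the temperatures in (6), the two couplings are $\kappa_\pm=\pm\kappa/(1\pm\kappa/12)$. They satisfy

$$\kappa_\pm+\kappa_\pm^2/12=\pm\kappa+O(\kappa^3),\qquad \kappa_\pm=\pm\kappa+O(\kappa^2).$$

Apply Theorem 1 to both models, with $2\epsilon$ in place of $\epsilon$, and substitute $n_i\to\tau_in_i$ in the AFM. By (2), $s^2\kappa^3\le\epsilon^4$ and $s\kappa^2\le\epsilon^3$. Both models therefore take the form (3) with the same action,

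$$\mathcal A_*=s^2\kappa\sum_{\langle ij\rangle}n_i\cdot n_j+s\sum_ib_i\cdot n_i-\frac1{24}\sum_i\Big(b_i+s\kappa\sum_{j\sim i}n_j\Big)^2 , \tag{15}$$

and with remainders $W^{\rm AFM}$ and $W^{\rm FM}$ of norm at most $C\epsilon^4$. The two integrands are positive, and their ratio lies between $e^{\pm CN\epsilon^4}$. This proves Theorem 2. ∎

### E. Susceptibility and correlation length

Consider an even torus in $d$ dimensions, with $Q=(\pi,\dots,\pi)$. Define the static correlations

$$\chi_{ij}=\frac{\partial^2\ln Z}{\partial b_i^3\,\partial b_j^3},\qquad \chi(q)=\frac1N\sum_{ij}\chi_{ij}\cos q\cdot(x_i-x_j),$$

where the superscript 3 labels the spin component. Throughout this subsection the AFM is at $T+J/12$ and the FM is at $T-J/12$.

**Corollary.** *Let $\epsilon\le\epsilon_0$. Apply an ordering field of strength $0<b<\epsilon/2$ along the 3-axis, staggered for the AFM and uniform for the FM. Then for all $q$ and $N$,*

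$$|\chi_{\rm AFM}(q+Q)-\chi_{\rm FM}(q)|\le C\epsilon^4b^{-2}\ell^2,\qquad \ell=\ln(e+sb/\epsilon^4). \tag{16}$$

At fixed $Js^2/T$ and $sb$, this is $O(S^{-4}\ln^2S)$ relative to the natural scale $s^2$ of $\chi$.

*Proof.* We use the Lee–Yang theorem of Suzuki and Fisher [15]. For any spin and ferromagnetic couplings with $J^3\ge|J^1|,|J^2|$, it states that $Z\ne0$ when all fields lie along the 3-axis and have positive real part. It covers the AFM after one sublattice is rotated by $\pi$ about the 2-axis.

Take ordering fields $b+xv_i$, with real $|v_i|\le1$. For each model, $p(x)=N^{-1}\ln Z$ is analytic in $|x|<b$, and ${\rm Re}\,p(x)\le p(0)+s|x|$. The Borel–Carathéodory inequality gives $|p(x)-p(0)|\le2sb$ for $|x|\le b/2$.

The difference $D=p_{\rm AFM}-p_{\rm FM}$ is therefore bounded by $4sb+C\epsilon^4$ on this disc. By (6), it is bounded by $C\epsilon^4$ on the real diameter. The two-constants theorem on each half-disc gives

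$$|D(x)|\le C\epsilon^4e^{C\ell|x|/b}.$$

Cauchy's estimate on $|x|=b/4\ell$ now bounds $D''(0)$ by the right side of (16). Add the results for $v_i=\cos q\cdot x_i$ and $v_i=\sin q\cdot x_i$. ∎

In zero field, fix $K=Js^2/T$ and let $S$ grow. For a bound uniform in the volume, we need the Dobrushin–Shlosman condition [16] for the nearest-neighbor classical model at coupling $K$:

**(M)** There are a cube $\Lambda$ and numbers $\alpha_y$, for sites $y$ adjacent to $\Lambda$, with $\sum_y\alpha_y<|\Lambda|$ and the following property. For any two boundary conditions differing only at $y$, the Gibbs measures in $\Lambda$ can be coupled with at most $\alpha_y$ disagreeing sites on average.

Condition (M) holds with a one-site cube when $2d\tanh K<1$, and for every $K$ when $d=1$. In $d=2$, exponential decay of classical spin correlations is now known for all $K$ [17]. We expect (M) to hold there too, but do not prove it.

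**Theorem 3.** *Assume (M). For all sufficiently large $S$ and sufficiently large even tori, in zero field,*

$$|\tau_i\tau_j\chi^{\rm AFM}_{ij}-\chi^{\rm FM}_{ij}|\le C_K\,s^{-2}e^{-c_K|i-j|}. \tag{17}$$

*Define $\xi^2=\sum_j|i-j|^2\chi_{ij}\big/2d\sum_j\chi_{ij}$, with staggered signs for the AFM. Then, uniformly in the volume,*

$$\frac{\xi_{\rm AFM}(T+J/12)}{\xi_{\rm FM}(T-J/12)}=1+O(S^{-4}). \tag{18}$$

*Proof.* Constants may now depend on $K$ and $\Lambda$. Let $\mu$ be the classical measure perturbed by any real interaction $\Phi$ of small norm $\delta$. We first show, by the usual block-dynamics comparison, that observables $O,O'$ supported in $X,X'$ have covariance

$$|\langle O;O'\rangle|\le C|X'|\sup|O|\,\sup|O'|\;e^{-c\,{\rm dist}(X,X')}. \tag{19}$$

Put $\nu(y)=e^{-c\,{\rm dist}(y,X)}$ and ${\rm Lip}\,\varphi=\max_y{\rm osc}_y\varphi/\nu(y)$, where ${\rm osc}_y$ is the oscillation in $n_y$. Let $M$ be the Markov operator that resamples a uniformly chosen translate of $\Lambda$ according to $\mu$. For two configurations differing only at $y$, there are three cases.

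- The $|\Lambda|$ translates containing $y$ remove the disagreement.
- The translates adjacent to $y$ create a total of at most $\sum\alpha+C\delta$ expected disagreements.
- Any other translate is affected only by terms $\Phi_Y$ that meet it and contain $y$. The total $\nu$-weighted effect is at most $C\delta\,\nu(y)$.

For small $c$ and $\delta$, condition (M) therefore gives ${\rm Lip}\,M\varphi\le(1-a/N)\,{\rm Lip}\,\varphi$ with $a>0$.

Now tilt $\mu$ by $e^{\theta O'}$, obtaining $\mu_\theta$ and $M_\theta$. Only translates meeting $X'$ are affected, so

$$|(M_\theta-M)\varphi|\le CN^{-1}|\theta|\,|X'|\sup|O'|\,e^{-c\,{\rm dist}(X,X')}\,{\rm Lip}\,\varphi .$$

Insert this into $\mu_\theta(O)-\mu(O)=\sum_{k\ge0}\mu_\theta\big((M_\theta-M)M^kO\big)$. Dividing by $\theta$ and letting $\theta\to0$ gives (19).

Third cumulants are controlled as well. Among three connected supports, one is separated from the other two by at least $\frac12({\rm diam}\bigcup X_k-\sum|X_k|)$. The cumulant is the covariance of that observable with the product of the other two, each centered, so (19) applies.

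Take $\epsilon=\max(1,K)/s$ and interpolate with the action

$$\mathcal A_*+\sum_X\big[(1-t)W_X^{\rm FM}+tW_X^{\rm AFM}\big].$$

In zero field this is a perturbation of norm $O(s^{-2})$ of the classical model. Along the interpolation,

$$s^{-2}\chi_{ij}=\langle O_i;O_j\rangle+\langle O_{ij}\rangle,$$

where $O_i$ and $O_{ij}$ are derivatives of the action with respect to $sb_i^3$ and $sb_j^3$. By analyticity in the fields, these are sums of terms on connected sets containing the indicated sites. Their norms are $O(1)$, and their $t$-derivatives have norms $O(s^{-4})$.

The $t$-derivative of $s^{-2}\chi_{ij}$ is thus a sum of averages, covariances and third cumulants, each with one factor of norm $O(s^{-4})$. The weights $e^{|X|}$ and (19) bound the sum by $Cs^{-4}e^{-c|i-j|}$. This proves (17).

The same interpolation to the unperturbed model shows that $s^{-2}\chi_{ij}$ differs from the classical correlation by $O(s^{-2}e^{-c|i-j|})$. Classical ferromagnetic correlations are nonnegative, and are bounded below on a site and on a bond. Both sums defining $\xi$ are therefore at least $cs^2$, and (18) follows. ∎

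Without (M), bounding the cumulants by supremum norms gives (17) with right side $C_KNs^{-2}$, for every $K$.

## IV. Crossover to the Renormalized Classical Regime

The fourth power in (6) cannot be improved. Consider a single bond, for which

$$Z_\pm=(2s)^{-2}\sum_{l=0}^{2S}(2l+1)\,e^{\mp\kappa[l(l+1)/2-S(S+1)]}.$$

Let $S\to\infty$ at fixed $\gamma=Js/T$. The AFM sum becomes a Gaussian integral, and the FM sum becomes a geometric series starting at $l=2S$:

$$Z_+\simeq\frac{e^{\kappa S(S+1)}}{2s\gamma},\qquad Z_-\simeq\frac{e^{\kappa S(S+1)}}{2s\sinh\gamma}.$$

At the shifted temperatures, therefore,

$$\ln Z_{\rm AFM}-\ln Z_{\rm FM}\to\ln\frac{\sinh\gamma}\gamma-\frac{\gamma^2}6=-\frac{\gamma^4}{180}+O(\gamma^6).$$

A collection of disjoint bonds makes this difference extensive. The correspondence fails at $\gamma\sim1$, where Ref. [1] places the boundary of the classical region.

On the square lattice, (5) gives the bare stiffness $\rho=s^2(|J_1|-2J_2-4J_3)$, that is,

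$$\frac{\rho_{\rm AFM}}T=K-\frac7{12}\gamma^2,\qquad \frac{\rho_{\rm FM}}T=K-\frac34\gamma^2 .$$

The coefficient $7/12$ agrees with the small-$\gamma$ expansion of Hasenfratz's spin-wave result [8], in the form given in Eq. (14) of Ref. [9]. The scaling law $\xi\propto e^{2\pi\rho/T}$ then suggests $\xi_{\rm AFM}/\xi_{\rm FM}\approx e^{\pi\gamma^2/3}$ at equal temperatures. This last step is heuristic, since the constants in Theorem 3 are not uniform as $K\to\infty$.

## V. Conclusion

Throughout the classical region, the spin-$S$ Heisenberg model reduces to the bilinear classical model (4), up to fourth order in $\epsilon$. The whole second-order difference between an AFM and a FM is a temperature offset of $J/6$.

We have proved this without further assumptions for the free energy, and for static correlations in a nonzero ordering field. For the zero-field correlation length in infinite volume, the proof requires (M). We have not estimated $\epsilon_0$, so the theorems give no numerical guarantee at small $S$.

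The result also bears on the long-known excess of the Néel temperature over the Curie temperature in three dimensions [18,19]. Suppose that the critical temperature depends smoothly on small symmetric interactions, as assumed in Ref. [11]. Equation (15) then predicts, on every bipartite three-dimensional lattice,

$$T_N-T_C=\frac J6+O(J/S^2).$$

This is a prediction and not a theorem. The series estimates of Oitmaa and Zheng [19] for $(T_N-T_C)/J$ at $S=\frac12$ and $S=1$ are $0.105$ and $0.136$ on the simple cubic lattice. On the body-centered cubic lattice they are $0.116$ and $0.146$. Both pairs rise toward $1/6$.
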